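# Flowing out of a Lagrangian double point by the maximum principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Begley and Moore proved that Lagrangian mean curvature flow can start from a compact Lagrangian in $\mathbb C^n$ whose singularities are asymptotic to non-minimising transverse pairs of planes. We give a short proof. Its one essential estimate is the maximum principle for a scalar function on a closed manifold. The proof identifies the blow-up of the flow at each singular point and needs no rate of convergence to the planes.

## 1. Introduction

### Statement

For a function $w$ on an open subset of a Lagrangian plane $P\subset\mathbb C^n$, let $\Gamma(w)=\{x+JDw(x)\}$ be its Lagrangian graph.

**Initial data.** Let $L\subset\mathbb C^n$ be compact, and a smooth Lagrangian submanifold outside a finite set $S$. We assume that each $p\in S$ is *asymptotic to a transverse pair* of Lagrangian planes $P_1,P_2$. This means that $L-p=\Gamma(u_1)\cup\Gamma(u_2)$ near $0$, where $u_j$ is $C^2$ near $0\in P_j$, is smooth away from $0$, and vanishes at $0$ together with its first two derivatives. Begley and Moore use the stronger condition $|D^ku_j|\le C|x|^{3-k}$ [BM, §7].

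**Expanders.** An *expander for* $P_1,P_2$ is a properly immersed Lagrangian $\Sigma$ with two properties:

- $\sqrt t\,\Sigma$ is a mean curvature flow.
- $\Sigma$ consists of a compact core and two graphs $\Gamma(v_j)$ over $\{x\in P_j:|x|\ge R\}$, where $v_j$ and all its derivatives decay faster than any power of $|x|$.

As in [BM, §2], a flow is a smooth family of immersions.

**Theorem 1.** *Choose an expander $\Sigma_p$ for the pair of planes at each $p\in S$. Then there is a smooth closed Lagrangian mean curvature flow $(L_t)_{0<t<T}$ such that:*

*(a) as $t\searrow0$, $L_t\to L$ as varifolds and in $C^\infty_{\rm loc}$ away from $S$;*

*(b) $|A|\le C/\sqrt t$, and $t^{-1/2}(L_t-p)\to\Sigma_p$ in $C^\infty_{\rm loc}$ for each $p\in S$;*

*(c) if every $\Sigma_p$ is embedded, then every $L_t$ is embedded.*

An ordered transverse pair is unitarily equivalent to $\mathbb R^n$, $\operatorname{diag}(e^{i\phi_1},\dots,e^{i\phi_n})\mathbb R^n$ with $\phi_k\in(0,\pi)$. Joyce, Lee and Tsui [JLT] wrote down an embedded expander whenever

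$$\phi_1+\dots+\phi_n<\pi\quad\text{for one of the two orderings of the planes.}\tag{$*$}$$

**Corollary 2 (the Begley–Moore theorem).** *Suppose that at each singular point neither $P_1+P_2$ nor $P_1-P_2$ is area minimising. Then there is a Lagrangian mean curvature flow satisfying (a). If every pair satisfies $(*)$, the flow can be chosen embedded and modelled on the Joyce–Lee–Tsui necks.*

The first conclusion is the theorem as stated in [BM]. Under its hypothesis, $(*)$ holds exactly when the embedded zero-Maslov expander that [BM] glue in exists (see §6). So we obtain an embedded flow in every case in which their construction does.

### Previous proofs

Begley and Moore [BM], addressing a problem of Joyce [J, Problem 3.14], follow the method of Ilmanen, Neves and Schulze [INS]. They bound the curvature of approximating flows by first bounding Gaussian densities. This uses two monotonicity formulas, pseudolocality, White's regularity theorem and a stability theorem for the expander. The stability theorem rests on the uniqueness theorems of Lotay–Neves [LN] and Imagi–Joyce–Oliveira dos Santos [IJO], the second of which uses Fukaya categories.

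Ghosh [G] gave a second proof and the strongest result I know of. It covers Calabi–Yau ambient spaces and unions of special Lagrangian cones approached at a power rate, and it gives uniqueness and asymptotic expansions. It uses manifolds with corners, Lagrangian neighbourhood theorems, a parabolic Fredholm theory on expanders and a fixed point argument. J. Chen [C] proved an analogue for hypersurfaces using the spectral theory of the expander, a parametrix and a contraction mapping.

### What is new

The contribution is the proof, in particular the a priori estimate of §4. It needs none of the tools just listed. About the expander it uses only the definition above, and about the flow only the standard facts in §2. As a by-product, the two sheets of $L$ need only be $C^1$ at the singular points. I do not reprove the further results of [G].

The idea is as follows. Gluing $\sqrt t\,\Sigma$ into $L$ gives an approximate flow. Start the true flow from it at a small time $s$. The difference between the two flows is a closed 1-form, which up to a negligible term is $df$. The maximum principle gives $f=o(t)$, uniformly in $s$. Since $f$ scales like length squared, the two flows stay $o(\sqrt t)$ apart, which is much less than the size of the neck. We then let $s\to0$.

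Several ingredients are borrowed. Gluing, flowing and letting $s\to0$ is the scheme of [INS, BM]. Time-dependent approximate solutions appear in [G] and, with two cutoffs placed like ours, in [C]. The maximum principle for a potential is a standard tool in Kähler–Ricci flow, and is used at conical singularities in [CHL]. The 1-form of Lemma 4 is modelled on Poincaré's midpoint generating function.

## 2. Standard facts

We write $\omega(X,Y)=\langle JX,Y\rangle$ and use a dot for $\partial_t$. Mean curvature flow means $\dot G^\perp=H$. For (S1)–(S3) see [S1, S2, AB].

**(S1)** A Lagrangian has a locally defined angle $\theta$, the argument of the complex determinant of a tangent frame, and $H=J\nabla\theta$. On $\Gamma(w)$ we have $\theta=\Theta(D^2w)+\text{const}$. Here $\Theta(Q)=\sum_k\arctan\lambda_k(Q)$ is a Lipschitz function of the symmetric matrix $Q$.

**(S2)** A closed immersed submanifold has a unique mean curvature flow for a short time. If it is Lagrangian, it stays Lagrangian.

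**(S3)** Suppose a closed mean curvature flow on $[a,b]$, with $b-a\le1$, has $|A|\le K$. Then $|\nabla^kA|\le C(n,k,K)(t-a)^{-k/2}$. Also, $|\nabla^kA|$ is bounded on $[a,b]$ in terms of $n,k,K$ and bounds for $\nabla^jA$, $j\le k$, at time $a$.

**(S4)** A tensor $\xi$ on a closed Riemannian manifold satisfies $\sup|\nabla\xi|^2\le C\sup|\xi|\,\sup|\nabla^2\xi|$, with $C$ independent of the metric. This is Landau's inequality applied along geodesics.

Define the *defect* of a family $F_t$ of Lagrangian immersions to be the 1-form

$$e=\omega(dF,\dot F-H)=\omega(dF,\dot F)-d\theta .$$

It does not depend on the parametrisation, and it vanishes exactly for mean curvature flows. For a family of graphs $\Gamma(w)$,

$$e=d\big(\dot w-\Theta(D^2w)\big).\tag{1}$$

## 3. The approximate flow

**Lemma 3.** *There are a closed manifold $N$ and a smooth family of Lagrangian immersions $F_t:N\to\mathbb C^n$, $0<t\le T_0$, with $\dot F$ normal and with images $M_t$, such that the following hold.*

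**(A1)** *$|\nabla^kA|\le C_kt^{-(k+1)/2}$ for all $k\ge0$, and $|d\dot F|\le C/t$.*

**(A2)** *Away from $S$, the family $M_t$ extends smoothly to $t=0$ with $M_0=L$. Moreover $M_t\to L$ as varifolds, and $t^{-1/2}(M_t-p)\to\Sigma_p$ in $C^\infty_{\rm loc}$.*

**(A3)** *In a fixed neighbourhood of $S$ the defect is $e=dE$, where $E\to0$ as $t+\operatorname{dist}(F,S)\to0$. The function $E$ is smooth, and away from $S$ it extends smoothly to $t=0$.*

**(A4)** *Suppose all $\Sigma_p$ are embedded. If $t_i\to0$ and $|F_{t_i}(x_i)-F_{t_i}(y_i)|=o(\sqrt{t_i})$, then the intrinsic distance from $x_i$ to $y_i$ is $o(\sqrt{t_i})$.*

*Proof.* We work near one singular point $p=0$ and on one of its planes $P$, and drop the index $j$. Cut $u$ off away from $0$ so that it has compact support in $P$. Fix $r>0$ so small that the graphs over $|x|\le4r$ are still part of $L$, and are disjoint for different singular points.

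**Construction.** Smooth $u$ by the linear heat equation:

$$h(x,t)=(4\pi)^{-n/2}\int_P u(x+\sqrt t\,y)\,e^{-|y|^2/4}\,dy .$$

Then $h$ is smooth on $P\times[0,\infty)$ except at $(0,0)$. With $\rho=|x|+\sqrt t$, we have

$$\rho^{-2}|h|+\rho^{-1}|Dh|+|D^2h|+|\dot h|\to0\quad\text{as }\rho\to0,\tag{2}$$

$$|D^k\partial_t^lh|\le C_{k,l}\,t^{1-k/2-l}\quad\text{for }k+2l\ge2.\tag{3}$$

Indeed, $\dot h=\Delta h$. Then (2) follows by dominated convergence from $D^ku=o(|x|^{2-k})$ for $k\le2$, and (3) holds because $D^2u$ is bounded.

Let $\chi$ be a cutoff equal to $1$ on $|x|\le2$ and to $0$ on $|x|\ge3$. For small $t$ and $R\sqrt t\le|x|\le4r$, put

$$v^t=t\,v(x/\sqrt t),\qquad q=\Big(1-\chi\big(\tfrac{x}{R\sqrt t}\big)\Big)h,\qquad w=\chi(\tfrac xr)\,(v^t+q)+\big(1-\chi(\tfrac xr)\big)u .$$

Then $w=v^t$ for $|x|\le2R\sqrt t$, and $w=u$ for $|x|\ge3r$. So the graphs $\Gamma(w)$ over the two planes join the core of $\sqrt t\,\Sigma$ smoothly to the rest of $L$. This defines a smooth family $M_t$ of closed immersed Lagrangians. Following its normal trajectories gives $F_t$.

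The derivatives of the cutoff in $q$ are supported where $\rho$ is comparable to $\sqrt t$. Hence $q$ also satisfies (2) and (3). Since $v$ decays rapidly, $v^t$ satisfies (3) and extends smoothly by zero to $t=0$, $x\ne0$. Therefore $w$ extends smoothly to $t=0$, $x\neq0$, with value $u$, and $w$ satisfies (3).

**(A1).** On the graphs the normal velocity is $(JD\dot w)^\perp$, and the bounds follow from (3) for $w$. On the core they follow by scaling. The rest of $M_t$ is static.

**(A2).** We have just shown the smooth extension. The core and the graphs over $|x|\le a$ have area at most $C(t^{n/2}+a^n)$, so varifold convergence follows. By (2) and (3) for $q$, we have $t^{-1}q(\sqrt t\,\cdot\,,t)\to0$ in $C^\infty_{\rm loc}$. This gives the convergence to $\Sigma$.

**(A3).** By (1), $\partial_tv^t-\Theta(D^2v^t)$ is locally constant in $x$. It decays at infinity, so it vanishes. On $|x|\le2r$ we therefore have $e=dE$, where

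$$E=\dot q+\Theta(D^2v^t)-\Theta(D^2v^t+D^2q),\qquad |E|\le|\dot q|+C|D^2q| .$$

This tends to $0$ as $\rho\to0$. On both planes $E=0$ for $|x|\le2R\sqrt t$. So $E$ extends by zero over the core, where $e=0$.

**(A4).** We may pass to subsequences. If the points stay away from $S$, or within $O(\sqrt{t_i})$ of some $p$, the claim follows from the smooth convergence in (A2) to an embedded limit. Otherwise both points lie on the graphs, with $|x|\to0$ and $|x|/\sqrt{t_i}\to\infty$. There $|Dw|=o(|x|)$, so by transversality they lie over the same plane. The bound $|D^2w|\le C$ then gives the claim. ∎

## 4. The a priori estimate

Norms and covariant derivatives at time $t$ refer to the metric induced by $F_t$. For $V:N\to\mathbb C^n$, differentiated componentwise, set

$$\|V\|_k=\sum_{j=0}^k t^{(j-1)/2}\sup_N|\nabla^jV| .$$

This is the $C^k$ norm after dilating by $t^{-1/2}$.

Fix a small $\delta>0$, depending only on $n$ and the constants in (A1). Call a Lagrangian mean curvature flow $G_t$, defined on a subinterval of $(0,T_0]$ with initial time $s>0$, *admissible* if

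$$G_t=F_t+V_t,\qquad V_t\text{ is normal to }F_t,\qquad V_s=0,\qquad \|V_t\|_2\le\delta .$$

**All constants below are independent of $s$ and of the admissible flow.**

**Lemma 4.** *For an admissible flow, the 1-form*

$$\sigma=\omega\big(dF+\tfrac12dV,\;V\big)$$

*is closed, and satisfies $\frac12|V|\le|\sigma|\le2|V|$ and $|\nabla\sigma|\le C$. There is a smooth real function $\Phi$, defined on all of $N$ at each time, such that*

$$\dot\sigma=d\Phi-e,\qquad|\Phi-\Theta(\nabla\sigma)|\le C|\sigma|/\sqrt t .\tag{4}$$

*Here $e$ is the defect of $F$.*

*Proof.* Let $m=\frac12(F+G)$. For any two coordinate derivatives $\partial_a,\partial_b$ in space or time, bilinearity gives

$$\partial_b\,\omega(m_a,V)-\partial_a\,\omega(m_b,V)=\omega(m_a,V_b)+\omega(V_a,m_b)=\omega(G_a,G_b)-\omega(F_a,F_b).$$

If both derivatives are spatial, the right side vanishes, so $\sigma$ is closed. Taking $\partial_b=\partial_t$, and using that $G$ has zero defect, we get

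$$\dot\sigma=d\,\omega(\dot m,V)+d\theta_G-d\theta_F-e .\tag{5}$$

Write $V=JW$ with $W$ tangent to $F$. Then

$$dV(X)=J\nabla_XW+BX,\qquad\text{where }BX=JA(X,W).$$

The vector $BX$ is tangent, and $|B|\le C|V|/\sqrt t\le C\delta$. An orthonormal tangent frame of $F$ is a unitary basis of $\mathbb C^n$, and in this basis $dG$ has matrix $I+B+i\nabla W$. Hence

$$\theta_G-\theta_F=\arg\det(I+B+i\nabla W).$$

The matrix is close to $I$, so the principal branch of the argument defines a function on all of $N$. By (5), the first part of (4) holds with

$$\Phi=\arg\det(I+B+i\nabla W)+\omega(\dot m,V).$$

Next, $\sigma(X)=\langle X+\frac12BX,W\rangle$. This gives $\frac12|V|\le|\sigma|\le2|V|$ and, by (A1),

$$|\nabla\sigma-\nabla W|\le C\big(|\nabla A||W|^2+|A||W||\nabla W|\big)\le C|V|/\sqrt t .$$

So $|\nabla\sigma|\le C\delta$, and the first term of $\Phi$ differs from $\arg\det(I+i\nabla\sigma)=\Theta(\nabla\sigma)$ by at most $C|V|/\sqrt t$.

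Finally, differentiating $\langle V,dF\rangle=0$ in time gives

$$\langle\dot V,dF\rangle=-\langle V,d\dot F\rangle .\tag{6}$$

Since $\dot F$ is normal, $\omega(\dot m,V)=\langle\dot m,W\rangle=-\frac12\langle V,d\dot F(W)\rangle$. By (A1) its absolute value is at most $C|V|^2/t\le C|V|/\sqrt t$. ∎

**Lemma 5.** *An admissible flow satisfies $\|V_t\|_k\le C_k$ for every $k$.*

*Proof.* By (A1) and $\|V\|_2\le\delta$, we have $|A_G|\le C/\sqrt t$. Rescale parabolically so that the time in question is $1$. If $s\le\frac12$, apply the first part of (S3) on $[\frac12,1]$. If $s>\frac12$, apply the second part on $[s,1]$, using $G_s=F_s$ and (A1). In both cases all covariant derivatives of $A_G$ are bounded at time $1$.

Near a given point, choose Euclidean coordinates in which $F(x)=(x,a(x))$ with $a(0)=0$ and $Da(0)=0$. The corresponding piece of $G$ is the graph of a function $b$ with small slope at $0$. The curvature bounds control all derivatives of $a$ and $b$ at $0$. Being normal, $V$ has the form $(-Da^{T}z,\,z)$, where $z(x)$ solves

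$$a(x)+z-b\big(x-Da(x)^{T}z\big)=0 .$$

At $x=0$ the $z$-derivative of the left side is the identity. Implicit differentiation therefore bounds all derivatives of $z$, and hence of $V$, at the given point. ∎

**Proposition 6.** *For each $\varepsilon\in(0,1)$ there is $\tau(\varepsilon)\in(0,T_0)$ such that every admissible flow satisfies*

$$\|V_t\|_k\le C_k\,\varepsilon^{1/2^{k+1}}\qquad\text{for all }k\ge0\text{ and }t\le\tau(\varepsilon).$$

*The constants $C_k$ do not depend on $\varepsilon$.*

*Proof.* By (A3) there is a cutoff $\psi$ on $\mathbb C^n$, equal to $1$ near $S$, such that $\hat E=(\psi\circ F)E$ satisfies $|\hat E|\le\varepsilon$ on $N$ for small $t$. Define

$$f=\int_s^t(\Phi-\hat E)\,dt',\qquad\zeta=\int_s^t(e-d\hat E)\,dt' .$$

Since $\sigma=0$ at time $s$, (4) gives

$$\sigma=df-\zeta .$$

The form $e-d\hat E$ vanishes in a fixed neighbourhood of $S$. Away from $S$ the normal velocity is bounded, so for a short time the trajectories that meet its support stay a fixed distance from $S$. There this form and the metric are smooth up to $t=0$, by (A2) and (A3). Hence, for small $t$,

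$$|\zeta|+|\nabla\zeta|\le C_\varepsilon t .$$

At a spatial maximum of $f$ we have $df=0$ and $\nabla^2f\le0$. So $|\sigma|\le C_\varepsilon t$ there, and every eigenvalue of $\nabla\sigma$ is at most $C_\varepsilon t$. By (4), at such a point

$$\dot f=\Phi-\hat E\le nC_\varepsilon t+CC_\varepsilon\sqrt t+\varepsilon\le2\varepsilon,$$

provided $t\le\tau(\varepsilon)$ with $\tau(\varepsilon)$ small. In the same way $\dot f\ge-2\varepsilon$ at a spatial minimum. Since $N$ is closed and $f=0$ at time $s$, the maximum principle gives

$$|f|\le2\varepsilon t .$$

Decrease $\tau$ so that $C_\varepsilon\sqrt\tau\le\varepsilon$ and $\tau\le1$. Then $|\zeta|\le\varepsilon\sqrt t$ and $|\nabla^2f|\le|\nabla\sigma|+|\nabla\zeta|\le C$, with $C$ independent of $\varepsilon$. By (S4), $|df|\le C\sqrt{\varepsilon t}$. Therefore $|V|\le2|\sigma|\le C\sqrt{\varepsilon t}$, which is the case $k=0$.

The other cases follow by induction, since (S4) and Lemma 5 give $\|V\|_{k+1}^2\le C\|V\|_k\|V\|_{k+2}\le C_k'\|V\|_k$. ∎

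## 5. Proof of Theorem 1

### Existence

By Proposition 6, we can fix $T\in(0,T_0)$ such that every admissible flow satisfies $\|V_t\|_2\le\delta/2$ for $t\le T$. We claim that for each $s<T$ there is an admissible flow on $[s,T]$. We use two observations.

First, suppose $F_{t_0}+V_{t_0}$ is a Lagrangian normal graph with $\|V_{t_0}\|_2\le\delta/2$. Then its flow $\hat G_t$ from (S2) is, for a short time, a normal graph over $F_t$ with $\|V_t\|_2\le\delta$. To see this, solve $\langle\hat G_t(y)-F_t(x),dF_t(x)\rangle=0$ for $y$ near $x$ by the implicit function theorem. The $y$-derivative at $t=t_0$, $y=x$ is the invertible matrix $I+B$.

Second, (6) and the flow equation $(\dot F+\dot V)^{\perp_G}=H_G$ determine $\dot V$ as a smooth function of $(x,t,V,\nabla V,\nabla^2V)$. So for each $a>0$, Lemma 5 bounds all space and time derivatives of $V$ on $\{t\ge a\}$, independently of $s$.

By the first observation, the flow starting from $F_s$ is admissible for a short time. If it is admissible on $[s,t_*)$ with $t_*\le T$, then by the second it extends smoothly to $t_*$, and $\|V_{t_*}\|_2\le\delta/2$. By the first it then continues admissibly past $t_*$. This proves the claim.

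Now let $s\to0$. By the second observation and Arzelà–Ascoli, a subsequence converges smoothly on compact subsets of $N\times(0,T]$. The limit is a Lagrangian mean curvature flow $G_t=F_t+V_t$, and we set $L_t=G_t(N)$. Proposition 6 passes to the limit and gives

$$\|V_t\|_k\to0\quad\text{as }t\to0,\text{ for every }k.\tag{7}$$

Together with (A1) and (A2), this proves (b). It also gives $|V|+|dV|\to0$ uniformly. So, by (A2), $L_t\to L$ as varifolds, and in $C^1_{\rm loc}$ away from $S$.

### Embeddedness

Let all $\Sigma_p$ be embedded. Suppose $G_{t_i}(x_i)=G_{t_i}(y_i)$ with $x_i\ne y_i$ and $t_i\to0$. By (7) and (A4), the two points are joined by a unit speed geodesic $\gamma$ of length $\ell_i=o(\sqrt{t_i})$. Along it $|(G\circ\gamma)'|\ge\frac12$ and $|(G\circ\gamma)''|\le C/\sqrt{t_i}$. Hence, for large $i$,

$$|G_{t_i}(x_i)-G_{t_i}(y_i)|\ge\tfrac12\ell_i-C\ell_i^2/\sqrt{t_i}>0,$$

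a contradiction. After decreasing $T$, this proves (c).

### Smooth convergence away from $S$

Near a point of $L\setminus S$ and for small $t$, $L_t$ is the graph of a map $g(\cdot,t):U\to\mathbb R^n$ over a fixed closed ball $U$. As $t\to0$, $g$ converges in $C^1$ to the smooth map $g_0$ describing $L$. By (A1) and (7), $|D^kg|\le C_kt^{-k/2}$. The flow equation reads

$$\mathcal Lg=0,\qquad\mathcal L=\partial_t-a^{ij}(Dg)\,\partial_i\partial_j,\qquad cI\le(a^{ij})=(I+Dg^TDg)^{-1}\le I .$$

Fix an integer $l\ge2$. Solving for Taylor coefficients in $t$ gives a smooth map $\hat g$, polynomial in $t$, with $\hat g(\cdot,0)=g_0$ and $\partial_t\hat g-a^{ij}(D\hat g)\partial_i\partial_j\hat g=O(t^l)$. The difference $y=g-\hat g$ satisfies $|\mathcal Ly|\le C(|Dy|+t^l)$. Therefore

$$\mathcal L|y|^2\le2|y||\mathcal Ly|-2c|Dy|^2\le C|y|^2+Ct^{2l}.$$

For $x_0$ in the concentric half ball $U'$, put $\beta=|x-x_0|^2+(2n+4l)t$. Direct calculation gives $\mathcal L\beta^l\ge4l\beta^{l-1}\ge t^{l-1}$. For large $K$, independent of $x_0$, the function $e^{-Ct}|y|^2-K\beta^l$ is thus a subsolution of $\mathcal L$. It is continuous up to $t=0$ and nonpositive on the parabolic boundary, so it is nonpositive everywhere.

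Evaluating at $x=x_0$ gives $|y|\le Ct^{l/2}$ on $U'$. By interpolation,

$$\|y\|_{C^k(U')}\le C\,\|y\|_{C^0(U')}^{1/2}\,\|y\|_{C^{2k}(U')}^{1/2}\le C\,t^{l/4-k/2}.$$

Taking $l>2k$ shows that $g(\cdot,t)\to g_0$ in $C^k(U')$. This completes the proof of (a), and of Theorem 1. ∎

## 6. Proof of Corollary 2

It remains to name the expanders. We use the following explicit examples.

**Theorem** ([JLT, Theorems C and D], with $\alpha=\frac12$). *Let $\phi_k>0$ and $\sum\phi_k<\pi$. There are $a_1,\dots,a_n>0$ with the following property. Put*

$$r_k(y)=\sqrt{a_k^{-1}+y^2},\qquad Q(y)=\frac{e^{y^2/2}\prod_k(1+a_ky^2)-1}{y^2},\qquad\psi_k(y)=\int_{-\infty}^y\frac{dy'}{r_k(y')^2\sqrt{Q(y')}} .$$

*Then $\psi_k(+\infty)=\phi_k$, and*

$$\Sigma=\big\{\big(x_1r_1(y)e^{i\psi_1(y)},\dots,x_nr_n(y)e^{i\psi_n(y)}\big):x\in S^{n-1},\ y\in\mathbb R\big\}$$

*is a properly embedded Lagrangian with $H$ equal to half the normal part of the position vector.*

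This $\Sigma$ is an expander in our sense. The last equation says that $\sqrt t\,\Sigma$ is a mean curvature flow. On either end, $\xi_k=x_kr_k(y)$ are coordinates, $|y|\sim|\xi|$, and $y(\xi)$ has bounded derivatives. Each $\psi_k'$ is a Schwartz function. So each end is the graph over its plane of a closed 1-form that decays rapidly with all derivatives. Integrating radially from infinity gives the potentials $v_j$.

At a singular point where $(*)$ holds, take this $\Sigma$. At any other singular point, take the immersed expander $P_1\sqcup P_2$, with $v_j=0$. Theorem 1 now gives both statements of the corollary. ∎

**Remark on the hypothesis.** For $n=1$, condition $(*)$ always holds. For $n=2$ it fails only if $\phi_1+\phi_2=\pi$, and then the suitably oriented pair is special Lagrangian, hence minimising. So for $n\le2$ the hypothesis of [BM] implies $(*)$.

For $n\ge3$, "non-minimising" is commonly read as $(*)$, as in [G, §2.4], but taken literally it is weaker. The pair with $\phi=(\frac\pi6,\frac\pi2,\frac{5\pi}6)$ violates $(*)$. Its Euclidean characterising angles are $(\frac\pi6,\frac\pi6,\frac\pi2)$ for either orientation. These sum to less than $\pi$, so the pair is not minimising, by Lawlor's criterion [La].

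By [IJO, Theorem 1.2], for $n\ge3$ the only exact expanders asymptotic to a transverse pair are the Joyce–Lee–Tsui necks and the pair itself. Zero-Maslov expanders are exact. So when $(*)$ fails, the neck required by the construction in [BM] does not exist. In that case the flow obtained above is immersed, which is what the stated theorem asserts. This remark is not used in any proof.
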